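\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbf W^+}
\newcommand{\bone}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Weak reflection principle for L\'evy processes:\\ positive kernels, two-sided jumps and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A process $X$ has a weak symmetry if a payoff $h$ on the negative half line can be replaced by a payoff $g$ on the positive half line with $\EE g(X_t)=\EE h(X_t)$ for all $t>0$. Bayraktar and Nadtochiy constructed $g$, in general as a distribution, for spectrally negative L\'evy processes with a Brownian component, under moment and Fourier conditions. We remove these restrictions. For every spectrally negative L\'evy process that is not decreasing, and every integrable $h$, the payoff $g$ is a function given by an explicit positive kernel. If $\EE X_1\ge0$, then $\|g\|_\infty\le(e-1)\|h\|_\infty$, and the constant is optimal. We also construct weak symmetries for negatively skewed L\'evy processes with two-sided jumps and for jump-diffusions with downward jumps, and we determine which normal inverse Gaussian processes have one. Finally, we disprove the conjecture that all regular jump-diffusions have a weak symmetry.
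\end{abstract}

\section{Introduction}

\subsection{Classical reflection principle}

Let $B$ be a Brownian motion, let $\tau_\ell$ be its passage time above $\ell>0$, and let $h\ge0$ vanish on $[0,\infty)$. The reflection principle states that
\begin{equation}\label{eq:classical}
\EE\bigl(h(B_T-\ell)\bone_{\{\tau_\ell\le T\}}\bigr)=\EE g(B_T-\ell),\qquad g(x)=h(-x).
\end{equation}
It gives the joint law of $B_T$ and the running maximum, and it gives a static hedge of a barrier option. Its proof uses the strong Markov property, the absence of an overshoot at $\tau_\ell$, and the identity $\EE h(B_t)=\EE g(B_t)$. Only the last ingredient involves symmetry.

\subsection{Weak reflection principle}

Let $X$ be a real-valued process with $X_0=0$. A Borel function $h$ vanishing on $[0,\infty)$ is \emph{admissible} if $\EE|h(X_t)|<\infty$ for all $t>0$. An \emph{image} of $h$ is a Borel function $g$, vanishing on $(-\infty,0)$, such that
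\begin{equation}\label{eq:image}
\EE|g(X_t)|<\infty\quad\text{and}\quad \EE g(X_t)=\EE h(X_t)\qquad\text{for all }t>0.
\end{equation}
Following Bayraktar and Nadtochiy \cite{BN}, we say that $X$ has an (upper) \emph{weak symmetry} if every $h\in C_c^\infty(-\infty,0)$ has an image. For a strong Markov process without upward jumps, an image takes the place of $h(-x)$ in \eqref{eq:classical}. With upward jumps it no longer gives a hedge. It still solves an inverse problem for the backward equation: the solution with initial value $h-g$ vanishes at the origin at all times.

We prove the following.
\begin{itemize}
\item Every spectrally negative L\'evy process that is not decreasing has a weak symmetry, defined on all admissible $h$. It is given by a positive kernel, for which we find the sharp uniform bound (Theorem~\ref{th:main}).
\item L\'evy processes with two-sided jumps have a contractive weak symmetry under a skewness condition. For a class that includes processes with completely monotone jumps, we give a necessary and sufficient condition (Theorem~\ref{th:two}).
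\item A normal inverse Gaussian (NIG) process has a weak symmetry if and only if its drift parameter is nonnegative (Theorem~\ref{th:nig}).
\item There is a jump-diffusion with constant coefficients, finite jump rate and a smooth jump density for which no nonzero $h$ with bounded support has an image (Theorem~\ref{th:counter}).
\item Jump-diffusions with state-dependent downward jumps of finite variation have a weak symmetry (Theorem~\ref{th:jd}).
\end{itemize}

\subsection{Prior results}

Symmetries of the form $g(x)=e^{\alpha x}h(-x)$ are studied in \cite{CC,CL,RS}, and Carr and Nadtochiy \cite{CN} constructed images for regular diffusions. The closest result to ours is Theorem~1 of \cite{BN}. It concerns spectrally negative L\'evy processes with a nonzero Brownian component and a finite second moment. It assumes that $e^{\zeta x}h(x)$ is the Fourier transform of some $\hat h\in L^1\cup L^2$, where $\zeta\ge0$ is limited by the exponential moments of the jumps. The image is obtained from a double contour integral as a generalized function. It is shown to be a function satisfying \eqref{eq:image} when $\hat h$ is integrable and has sufficiently small tails. The authors ask for an extension to NIG and to other processes with two-sided jumps or no Brownian component, and they conjecture that all sufficiently regular jump-diffusions have a weak symmetry. We know of no later work on these questions. The joint law of a spectrally one-sided process and its supremum is expressed through marginal laws in \cite{MPP,CM}. Those formulas integrate over all earlier times, whereas an image uses the terminal time alone.

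Several of our tools come from elsewhere. The transform \eqref{eq:mw} below is derived in \cite{BN}. The two-dimensional subordinator in Lemma~\ref{le:kernel} appears in the theory of L\'evy trees \cite{DLG}. The proof of Theorem~\ref{th:two} is modelled on the area proof of Grunsky's inequalities \cite{Pom}. The passage to a wave equation in Theorem~\ref{th:jd} is the classical method of transmutation; see \cite{Bob} for its use with the method of images.

Section~\ref{se:sn} treats spectrally negative L\'evy processes, and Section~\ref{se:beyond} treats two-sided and state-dependent jumps. Section~\ref{se:ex} contains examples, and Section~\ref{se:sum} lists what remains open. The lemmas are proved in Appendix~\ref{app:A} and the theorems in Appendix~\ref{app:B}.

\section{Weak symmetry of spectrally negative L\'evy processes}\label{se:sn}

\subsection{Problem formulation}

Let $X$ be a L\'evy process with $\EE e^{\lambda X_t}=e^{t\psi(\lambda)}$, where
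\[
\psi(\lambda)=\mu\lambda+\frac{\sigma^2}2\lambda^2+\int_{(0,\infty)}\bigl(e^{-\lambda z}-1+\lambda z\bone_{\{z\le1\}}\bigr)\Pi(dz).
\]
Here $\sigma\ge0$, and $\Pi$ is any L\'evy measure on $(0,\infty)$. We write $\overline\Pi(x)=\Pi((x,\infty))$.

\begin{ass}\label{ass:1}
The process $X$ has no positive jumps, and $-X$ is not a subordinator.
\end{ass}

The second condition cannot be dropped. If $-X$ is a nonzero subordinator, then $\EE g(X_t)=g(0)\PP(X_t=0)$ either vanishes identically or has a nonzero limit as $t\downarrow0$. For a suitable $h\in C_c^\infty(-\infty,0)$, the function $\EE h(X_t)$ does neither.

We use the following standard facts; see \cite{KKR} and \cite[Chapters 3 and 8]{Kyp}. Let $\Phi(q)$ be the largest root of $\psi(\lambda)=q$, and let $\tau_x=\inf\{t:X_t>x\}$.
\begin{itemize}
\item[(F1)] The process $(\tau_x)_{x\ge0}$ is a possibly killed subordinator with Laplace exponent $\Phi$. For $q>0$, we have $\int_0^\infty e^{-qt}\PP(X_t\in dx)\,dt=\Phi'(q)e^{-\Phi(q)x}dx$ on $[0,\infty)$.
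\item[(F2)] The scale function $W$ vanishes on $(-\infty,0)$, is continuous and increasing on $[0,\infty)$, and has Laplace transform $1/\psi(\lambda)$ for $\lambda>\Phi(0)$. On $(0,\infty)$ it is positive and log-concave. (Its right derivative $W'$ satisfies $W'(x)/W(x)=$ the rate of excursions from the supremum of height greater than $x$.)
\item[(F3)] If $X$ has unbounded variation, then $W(0)=0$, $W\in C^1(0,\infty)$ and $\PP(X_t=0)=0$ for $t>0$. Otherwise $X_t/t\to c>0$ a.s.\ as $t\downarrow0$, and $W(0)=1/c$.
\end{itemize}

If $\psi(w)<\infty$, the Esscher transform with exponent $\psi(w+\cdot)-\psi(w)$ again satisfies Assumption~\ref{ass:1}. We mark objects associated with it by a superscript $(w)$, and we write $w^*$ for the largest root of $\psi(\lambda)=\psi(w)$. For $x>0$ define
\[
m(x)=\frac{\sigma^2}2W'(x)+\int_{[0,x)}(x-u)\overline\Pi(x-u)\,W(du),\qquad m_w(x)=e^{wx}m^{(w)}(x).
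\]
The measure $W(du)$ has Laplace transform $\lambda/\psi(\lambda)$, and $(\psi(\lambda)/\lambda)'=\sigma^2/2+\int_0^\infty e^{-\lambda x}x\overline\Pi(x)\,dx$. Hence $m$ has Laplace transform $\psi'(\lambda)/\psi(\lambda)-1/\lambda$. It follows that, for $\lambda>w^*$,
\begin{equation}\label{eq:mw}
\int_0^\infty e^{-\lambda x}m_w(x)\,dx=\frac{\psi'(\lambda)}{\psi(\lambda)-\psi(w)}-\frac1{\lambda-w}=\partial_\lambda\log\kappa(\lambda,w),
\qquad \kappa(\lambda,w):=\frac{\psi(\lambda)-\psi(w)}{\lambda-w}.
\end{equation}
The function $m_w$ will be the image of $e^{wx}\bone_{\{x<0\}}$. The main observation is that $\kappa$ is, after a shift, the Laplace exponent of a two-dimensional subordinator. This makes $m_w(x)$ the Laplace transform in $w$ of a positive measure.

\subsection{A priori estimates}

\begin{lemma}\label{le:reg}
Let Assumption~\ref{ass:1} hold, and let $\psi(w)<\infty$. If $X$ has unbounded variation, then $m_w$ is continuous on $(0,\infty)$. Otherwise $m_w$ is right-continuous and $m_w(0+)=0$.
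\end{lemma}

\begin{lemma}\label{le:bound}
Let Assumption~\ref{ass:1} hold, and let $\psi(w)<\infty$. Then $0\le m_w(x)\le e^{1+w^*x}-e^{wx}$ for all $x>0$.
\end{lemma}

Let $\Lambda$ be the measure on $[0,\infty)^2$ defined by $\int\phi\,d\Lambda=\int\Pi(dz)\int_0^z\phi(x,z-x)\,dx$.

\begin{lemma}\label{le:kernel}
Let Assumption~\ref{ass:1} hold. There is a positive measure $U$ on $[0,\infty)^2$ whose Laplace transform is $1/\kappa(\lambda,w)$ for large $\lambda$ and $w\ge0$. Put
\begin{equation}\label{eq:K}
K=\Bigl(\frac{\sigma^2}2\delta_{(0,0)}+x\,\Lambda(dx,dy)\Bigr)*U .
\end{equation}
For every $x>0$, the measures $\varepsilon^{-1}K((x,x+\varepsilon]\times\cdot)$ converge vaguely on $[0,\infty)$, as $\varepsilon\downarrow0$, to a finite measure $k(x,\cdot)$. This is a measurable kernel, $K(dx,dy)=k(x,dy)\,dx$, and
\[
\int e^{-wy}k(x,dy)\le m_w(x)\quad\text{whenever }\psi(w)<\infty,\quad\text{with equality if }w>0 .
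\]
\end{lemma}

\subsection{Main results}

For a Borel function $h$ vanishing on $[0,\infty)$, define
\[
\WW h(x)=\int h(-y)\,k(x,dy),\quad x>0,\qquad \WW h(x)=0,\quad x\le0 .
\]
If $h$ is not nonnegative, we set $\WW h(x)=0$ wherever the integral does not converge absolutely.

\begin{theorem}\label{th:main}
Let Assumption~\ref{ass:1} hold, and let $h$ be a Borel function vanishing on $[0,\infty)$.
\begin{itemize}
\item[(i)] If $h$ is nonnegative or admissible, then $\EE\WW h(X_t)=\EE h(X_t)$ for all $t>0$. Every admissible $h$ has the image $\WW h$.
\item[(ii)] If $|h(x)|\le e^{wx}$ and $\psi(w)<\infty$, then $|\WW h(x)|\le e^{1+w^*x}-e^{wx}$ for $x>0$. In particular, if $\EE X_1\ge0$, then
\[
\|\WW h\|_\infty\le(e-1)\|h\|_\infty ,
\]
and $e-1$ cannot be replaced by a smaller universal constant.
\item[(iii)] If $X$ has unbounded variation, $h$ is continuous, $\psi(w)<\infty$ and $e^{-wx}h(x)\to0$ as $x\to-\infty$, then $\WW h$ is continuous on $(0,\infty)$.
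\item[(iv)] Any two images $g$ of $h$ that satisfy $\int_0^T\EE|g(X_t)|\,dt<\infty$ for all $T$ agree almost everywhere.
\end{itemize}
\end{theorem}

Parts (ii) and (iii), with $w=-\zeta$, contain the continuity and growth statements of \cite[Theorem~1]{BN}. By (iv), $\WW h$ agrees with the function constructed there whenever the tail condition of that theorem holds. Part (i) applies also when the laws of $X_t$ are singular, and it has no exceptional times.

\begin{cor}
Let Assumption~\ref{ass:1} hold, and let $h\ge0$ vanish on $[0,\infty)$. For all $\ell,T>0$,
\[
\EE\bigl(h(X_T-\ell)\bone_{\{\tau_\ell\le T\}}\bigr)=\EE\,\WW h(X_T-\ell).
\]
\end{cor}

\begin{proof}
On $\{\tau_\ell\le T\}$ we have $X_{\tau_\ell}=\ell$, so the strong Markov property and Theorem~\ref{th:main}(i) allow us to replace $h$ by $\WW h$. On $\{\tau_\ell>T\}$ we have $\WW h(X_T-\ell)=0$.
\end{proof}

\begin{remark}
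For $h=\bone_{(-\infty,0)}$ and $\EE X_1\ge0$, Theorem~\ref{th:main} gives $\PP(X_t<0)\le(e-1)\PP(X_t>0)$. Hence $\PP(X_t\ge0)\ge1/e$. This consequence is not new, since it follows from the recent proofs of Feige's conjecture \cite{Fu,NW}. Lemma~\ref{le:bound} is a pointwise refinement of it, and our proof does not use those results.
\end{remark}

\section{Weak symmetry beyond spectrally negative L\'evy processes}\label{se:beyond}

\subsection{Two-sided jumps}

Now let $X$ be a L\'evy process with L\'evy measure $N$ on $\RR\setminus\{0\}$. We keep the notation $\EE e^{\lambda X_t}=e^{t\psi(\lambda)}$.

\begin{ass}\label{ass:2}
For some fixed $\gamma\in\RR$ we have $\EE(|X_1|e^{\gamma X_1})<\infty$. Moreover, writing
\[
\chi(z)=\psi(\gamma+iz)=-a(z)+ib(z),\qquad z\in\RR,
\]
we have $a(z)/\log z\to\infty$ as $z\to\infty$.
\end{ass}

Let $H^-$ and $H^+$ be the Hilbert spaces of real functions on $(-\infty,0)$ and $(0,\infty)$, extended by zero, with the norm $\|f\|^2=\int f(x)^2e^{-2\gamma x}|x|^{-1}dx$.

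\begin{theorem}\label{th:two}
Let Assumption~\ref{ass:2} hold, and consider the following statements.
\begin{itemize}
\item[(a)] There is a linear contraction $H^-\to H^+$ that sends every $h$ to an image of $h$.
\item[(b)] Every $h\in H^-$ has an image in $H^+$.
\item[(c)] $b(z)\ge0$ for all $z\ge0$.
\end{itemize}
If $b$ is nondecreasing, then (a) holds. If $a$ is strictly increasing on $[0,\infty)$, then (a), (b) and (c) are equivalent.
\end{theorem}

Both hypotheses are easy to check. First,
\[
b'(z)=\psi'(\gamma)+\int_{(0,\infty)}x(1-\cos zx)\bigl(e^{-\gamma x}N(-dx)-e^{\gamma x}N(dx)\bigr).
\]
Taking $\gamma=0$, we see that (a) holds if $\EE X_1\ge0$ and the downward jumps dominate the upward ones, that is, $N(-dx)\ge N(dx)$ on $(0,\infty)$. Second, suppose that $N$ has a completely monotone density on each half line. Then so does $e^{\gamma x}N(dx)$, and $a(z)-a(0)$ is a mixture of $z^2$ and of the functions $z^2/(s^2+z^2)$. So $a$ is strictly increasing.

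\subsection{Failure of weak symmetry}

The next two results impose no condition on the image other than \eqref{eq:image}. The NIG process with parameters $\mu\in\RR$, $\delta>0$ and $|\beta|<\alpha$ has the exponent
\[
\psi(\lambda)=\mu\lambda+\delta\bigl(\sqrt{\alpha^2-\beta^2}-\sqrt{\alpha^2-(\beta+\lambda)^2}\bigr).
\]

\begin{theorem}\label{th:nig}
The NIG process has a weak symmetry if and only if $\mu\ge0$. If $\mu<0$, every $h$ that has an image agrees a.e.\ on $(-\infty,0)$ with a real-analytic function.
\end{theorem}

The NIG process has no Brownian component and has infinitely many jumps. The next theorem shows that neither feature is needed for the failure.

\begin{theorem}\label{th:counter}
Let $X_t=\sqrt2B_t-ct+Y_t$, where $Y$ is an independent compound Poisson process with L\'evy density
\[
j(x)=\int_0^1s^2(1-s)e^{-sx}\,ds+e^{-4x},\qquad x>0 .
\]
If $c$ is large enough and $h$ has bounded support, then $h$ has no image unless $h=0$ a.e.
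\end{theorem}

An Esscher transform changes $h$ and $g$ only by an exponential factor. So the same conclusion holds for a process with the exponentially decaying jump density $e^{-x}j(x)$. This disproves the conjecture of \cite{BN} for jump-diffusions that may jump upward.

\subsection{State-dependent downward jumps}

Without upward jumps the conjecture is true, at least when the jumps have finite variation.

\begin{ass}\label{ass:3}
The c\`adl\`ag process $X$, with $X_0=0$, solves the martingale problem for
\[
\mathcal Lf(x)=\tfrac12\sigma^2(x)f''(x)+\mu(x)f'(x)+\int_{(0,\infty)}\bigl(f(x-z)-f(x)\bigr)\Pi(x,dz).
\]
The functions $\sigma>0$, $1/\sigma$, $\sigma'$ and $\mu$ are bounded and continuous. The measures $(1\wedge z)\Pi(x,dz)$ have bounded mass and are weakly continuous in $x$.
\end{ass}

\begin{theorem}\label{th:jd}
Let Assumption~\ref{ass:3} hold. Every $h\in C_b^1(\RR)$ vanishing on $[0,\infty)$ has a continuous image of at most exponential growth.
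\end{theorem}

\section{Examples}\label{se:ex}

For Brownian motion with drift, $\kappa(\lambda,w)=\mu+\sigma^2(\lambda+w)/2$. Hence $k(x,dy)=e^{-2\mu x/\sigma^2}\delta_x(dy)$, which is the symmetry of \cite{CC}.

If $X$ is spectrally negative with bounded variation and drift $c$, then $\kappa$ equals $c$ minus the Laplace transform of $\Lambda$. Expanding the logarithm in \eqref{eq:mw} gives
\[
K(dx,dy)=x\sum_{n\ge1}\frac{\Lambda^{*n}(dx,dy)}{n\,c^n}.
\]
In the Cram\'er--Lundberg model $\Pi(dz)=r\eta e^{-\eta z}dz$, the sum is a Bessel function:
\[
k(x,dy)=e^{-\eta(x+y)}\sqrt{\frac{r\eta x}{cy}}\;I_1\Bigl(2\sqrt{r\eta xy/c}\Bigr)\,dy .
\]

If $\psi(\lambda)=\lambda^\alpha$ with $1<\alpha<2$, then $k(x,\cdot)$ is the dilation of $k(1,\cdot)$ by $x$. Theorem~\ref{th:main}(i) and the formula for the fractional moments of stable laws \cite{Zol} give, for small $s>0$,
\[
\int y^sk(1,dy)=\frac{\EE(X_1^-)^s}{\EE(X_1^+)^s}=\frac{\sin(\pi s(\alpha-1)/\alpha)}{\sin(\pi s/\alpha)} .
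\]
Inverting the Mellin transform, we obtain
\[
k(x,dy)=\frac{\alpha|\sin\pi\alpha|}{\pi}\,\frac{x^\alpha y^{\alpha-1}}{x^{2\alpha}-2x^\alpha y^\alpha\cos\pi\alpha+y^{2\alpha}}\,dy .
\]
The last two processes are not covered by \cite{BN}.

Finally, let $X$ be an NIG process such that $e^X$ is a martingale. Then $\mu\ge0$ exactly when $|\beta+1|\le|\beta|$. So the weak symmetry exists if and only if $\beta\le-1/2$.

\section{Summary and extensions}\label{se:sum}

Theorem~\ref{th:main} solves the weak symmetry problem for all spectrally negative L\'evy processes and all admissible payoffs. With two-sided jumps, a weak symmetry may or may not exist, and Theorems~\ref{th:two} and~\ref{th:nig} decide the question for large classes.

We have not characterized all L\'evy processes that have a weak symmetry in the unrestricted sense of \eqref{eq:image}. Assumption~\ref{ass:2} also excludes processes with few small jumps and no Brownian component, such as the variance gamma process. We have not treated state-dependent jumps of infinite variation or double barriers, and we have not revisited the numerical truncation rates of \cite{BN}.

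\appendix
\section{Proofs of the lemmas}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{le:reg}]
It suffices to consider $w=0$. With $f(x)=x\overline\Pi(x)$, we have
\[
m=\tfrac12\sigma^2W'+W(0)f+f*W'.
\]
Both $f$ and $W'$ are integrable near $0$ and locally bounded on $(0,\infty)$. Near a given $x_0>0$, split each of them at $x_0/3$ and truncate it at $2x_0$. Then $f*W'$ is a sum of convolutions of an integrable function with a bounded one, so it is continuous. The continuity statements now follow from (F3) and the right-continuity of $f$. In the bounded variation case $\sigma=0$ and $\int_0^1z\,\Pi(dz)<\infty$, so $f(0+)=0$. Hence $m(x)\le W(x)\sup_{y\le x}f(y)\to0$ as $x\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:bound}]
By \eqref{eq:mw}, the functions $e^{wx}+m_w(x)$ and $e^{w^*x}(1+m^{(w^*)}(x))$ have the same Laplace transform. The Esscher transform with parameter $w^*$ has a nonnegative mean. By right-continuity, it is therefore enough to prove that
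\[
n:=1+m\le e\quad\text{a.e.,}\qquad\text{provided that } d:=\EE X_1\ge0 .
\]
The Laplace transform of $n$ is $\psi'/\psi$, and $\psi(\lambda)=d\lambda+\sigma^2\lambda^2/2+\int(e^{-\lambda z}-1+\lambda z)\Pi(dz)$.

Replace $(\sigma,\Pi)$ by $(0,\Pi|_{(1/i,\infty)}+\sigma^2i^2\delta_{1/i})$ and keep $d$. As $i\to\infty$, the corresponding exponents and their derivatives converge to $\psi$ and $\psi'$ on $(0,\infty)$. So the corresponding measures $n_i(x)dx$ converge vaguely to $n(x)dx$. We may thus assume that $\sigma=0$ and that $\Pi$ is finite.

In this case, the following identities hold for a.e.\ $x>0$:
\begin{align}
1&=d\,W(x)+\int\Pi(dz)\int_0^z\bigl(W(x)-W(x-u)\bigr)du,\label{eq:i1}\\
0&=d\,W'(x)+\int\bigl(W(x-z)-W(x)+zW'(x)\bigr)\Pi(dz),\label{eq:i2}\\
n(x)&=d\,W(x)+\int z\bigl(W(x)-W(x-z)\bigr)\Pi(dz).\label{eq:i3}
\end{align}
Each is checked by taking Laplace transforms. In \eqref{eq:i2} one uses $W(0)=1/c$, where $c=d+\int z\,\Pi(dz)$.

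Fix such an $x$ and put $r=W'(x)/W(x)$. If $r=0$, then \eqref{eq:i2} gives $W(x-z)=W(x)$ for $\Pi$-a.e.\ $z$, and so $n(x)=dW(x)\le1$. Suppose that $r>0$. Log-concavity gives
\begin{equation}\label{eq:lc}
W(x-u)\le W(x)e^{-ru},\qquad u\ge0 .
\end{equation}
We need the elementary inequality
\begin{equation}\label{eq:elem}
s(1-y)+(e-2)(y-1+s)\le e\,(s-1+e^{-s}),\qquad s\ge0,\quad 0\le y\le e^{-s}.
\end{equation}
It is affine in $y$, so it suffices to check the endpoints. At $y=0$ it reads $2-s\le e^{1-s}$. At $y=e^{-s}$ it reads $\frac s2(1-e^{-s})\le\int_0^s(1-e^{-u})du$, which holds by concavity.

Put $s=rz$ and $y=W(x-z)/W(x)$, so that $y\le e^{-s}$ by \eqref{eq:lc}. Add $(e-2)/r$ times \eqref{eq:i2} to \eqref{eq:i3}. Using \eqref{eq:elem}, \eqref{eq:lc} and \eqref{eq:i1} in turn, we get
\begin{align*}
n(x)&=(e-1)dW(x)+\frac{W(x)}r\int\bigl(s(1-y)+(e-2)(y-1+s)\bigr)\Pi(dz)\\
&\le(e-1)dW(x)+e\int\Pi(dz)\int_0^zW(x)(1-e^{-ru})\,du\\
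&\le(e-1)dW(x)+e\int\Pi(dz)\int_0^z\bigl(W(x)-W(x-u)\bigr)du\;\le\;e .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:kernel}]
Since $(e^{-\lambda z}-e^{-wz})/(\lambda-w)=-\int_0^ze^{-\lambda x-w(z-x)}dx$, we have
\begin{equation}\label{eq:kappa}
\kappa(\lambda,w)=\mu+\frac{\sigma^2}2(\lambda+w)+\int\Pi(dz)\int_0^z\bigl(\bone_{\{z\le1\}}-e^{-\lambda x-w(z-x)}\bigr)dx .
\end{equation}
Fix $\theta>\Phi(0)$. For $\lambda,w\ge0$ it follows that
\[
\kappa(\theta+\lambda,w)=\frac{\psi(\theta)}\theta+\frac{\sigma^2}2(\lambda+w)+\int\bigl(1-e^{-\lambda x-wy}\bigr)e^{-\theta x}\Lambda(dx,dy).
\]
Here $\psi(\theta)>0$, and $\int(1\wedge(x+y))e^{-\theta x}\Lambda(dx,dy)\le\int(1\wedge z)(z\wedge\theta^{-1})\Pi(dz)<\infty$. So this is the Laplace exponent of a killed subordinator in $[0,\infty)^2$. Its potential measure, multiplied by $e^{\theta x}$, is the required measure $U$.

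By \eqref{eq:kappa}, the first factor in \eqref{eq:K} has Laplace transform $\partial_\lambda\kappa$. Thus $K$ has Laplace transform $\partial_\lambda\log\kappa$. By \eqref{eq:mw}, its first marginal is $m(x)dx$. If $\psi(w)<\infty$, then $\kappa^{(w)}(\lambda,v)=\kappa(\lambda+w,v+w)$, and uniqueness of Laplace transforms gives $K^{(w)}=e^{-w(x+y)}K$. Taking first marginals, we find
\begin{equation}\label{eq:marg}
\int_{y\ge0}e^{-wy}K(dx,dy)=m_w(x)\,dx .
\end{equation}
By Lemma~\ref{le:reg}, the integral of $e^{-wy}$ against $\varepsilon^{-1}K((x,x+\varepsilon]\times dy)$ tends to $m_w(x)$ for every $x>0$. The continuity theorem for Laplace transforms \cite[XIII.1]{Fel} gives the vague limit $k(x,\cdot)$ and the equality for $w>0$. Lower semicontinuity under vague limits gives the inequality for $w\le0$, and hence finiteness. The Laplace transform of $k(x,\cdot)$ is measurable in $x$, so $k$ is a kernel by the monotone class theorem. Finally, \eqref{eq:marg} for $w>0$ shows that $K=k(x,dy)dx$.
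\end{proof}

\section{Proofs of the theorems}\label{app:B}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: the identity.} Fix $w>0$ and put
\[
f(x)=e^{wx}\bone_{\{x<0\}}-m_w(x)\bone_{\{x>0\}} .
\]
By Lemma~\ref{le:bound}, $|f(x)|\le1+e^{1+w^*x}$. Let $\lambda$ be large and $q=\psi(\lambda)$, so that $\Phi'(q)=1/\psi'(\lambda)$. By (F1) and \eqref{eq:mw},
\[
\int_0^\infty e^{-qt}\EE f(X_t)\,dt=\frac1{q-\psi(w)}-\frac{\Phi'(q)}{\lambda-w}-\Phi'(q)\int_0^\infty e^{-\lambda x}m_w(x)\,dx=0 .
\]
Hence $\EE f(X_t)=0$ for a.e.\ $t$.

To obtain every $t>0$, we show that $f(X_{t+s})\to f(X_t)$ a.s.\ as $s\downarrow0$. In the unbounded variation case, $f$ is continuous off $0$ and $\PP(X_t=0)=0$. In the bounded variation case, $f$ is right-continuous on $\RR$ by Lemma~\ref{le:reg}, and $X_{t+s}>X_t$ for all small $s$ by (F3). All positive exponential moments of $X$ are locally bounded in time, so the convergence also holds in $L^1$. Thus $\EE f(X_t)$ is right-continuous in $t$, and it vanishes for all $t>0$.

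For fixed $t$, the finite measures
\[
\PP(-X_t\in dy,\ X_t<0)\qquad\text{and}\qquad\int_{(0,\infty)}\PP(X_t\in dx)\,k(x,dy)
\]
therefore have the same Laplace transform, and so they are equal. This proves (i) for $h\ge0$. If $h$ is admissible, then $\EE\WW|h|(X_t)<\infty$ for all $t$, and we apply the identity to the positive and negative parts of $h$.

\emph{Step 2: bounds and continuity.} The bound in (ii) follows from Lemmas~\ref{le:bound} and~\ref{le:kernel}. If $\EE X_1\ge0$ and $w=0$, then $w^*=0$, and the bound equals $e-1$.

For sharpness, let $t-X_t$ be a Poisson process of rate one, and let $h=\bone_{(-\infty,0)}$. For $0<t<1$, either $X_t=t$, which has probability $e^{-t}$, or $X_t<0$. So every image satisfies $g(t)=e^t-1$ on $(0,1)$, and this tends to $e-1$ as $t\uparrow1$.

In the setting of (iii), Lemma~\ref{le:reg} and the continuity theorem show that $k(x,\cdot)$ is vaguely continuous in $x$. The measures $e^{-wy}k(x,dy)$ have locally bounded mass, and $e^{wy}h(-y)$ is continuous and vanishes at infinity. This gives (iii).

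\emph{Step 3: uniqueness.} Let $g$ be the difference of two images as in (iv). Since $\Phi$ is a Bernstein function, $\Phi'$ is the Laplace transform of a measure $\Gamma$ on $[0,\infty)$. Put $\nu_x=\Gamma*\PP(\tau_x\in\cdot)$. By (F1),
\[
\PP(X_t\in dx)\,dt=\nu_x(dt)\,dx\quad\text{on }[0,\infty)^2,\qquad \nu_{x+R}=\nu_x*\PP(\tau_R\in\cdot).
\]
Fix $R>0$. Choose $T$ so large that $p=\PP(\tau_R\le T)>0$, that $\nu_R([0,T])>0$, and that $T\psi(\lambda)\ge R\lambda$ for large $\lambda$. For $x\le R$ we have $\nu_x([0,T])\ge\nu_R([0,T])$, so $g$ is integrable on $(0,R)$.

Let $q=\psi(\lambda)\ge1$, with $\lambda$ large. Then
\begin{align*}
\int_{[0,T]}e^{-qt}\nu_x(dt)&\le e^{-R\lambda}\nu_{x-R}([0,T])\le p^{-1}e^{-R\lambda}\nu_x([0,2T]),&&x>R,\\
\int_{(T,\infty)}e^{-qt}\nu_x(dt)&\le e^{-(q-1)T}\Phi'(1)\le Ce^{-R\lambda},&&x\le R .
\end{align*}
Insert these bounds into $\int g(x)\int_{[0,T]}e^{-qt}\nu_x(dt)\,dx=\int_0^Te^{-qt}\EE g(X_t)\,dt=0$. Since $\int|g(x)|\nu_x([0,2T])\,dx<\infty$, we obtain
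\[
\Phi'(q)\Bigl|\int_0^Re^{-\lambda x}g(x)\,dx\Bigr|\le Ce^{-R\lambda}.
\]
As $1/\Phi'(q)=\psi'(\lambda)=O(\lambda)$, the entire function $\int_0^Re^{\lambda(R-x)}g(x)\,dx$ is $O(\lambda)$ on the positive axis. It has exponential type and is bounded for $\Re\lambda\le0$. By the Phragm\'en--Lindel\"of principle, it is a polynomial. It tends to zero as $\lambda\to-\infty$, so it vanishes identically. Hence $g=0$ a.e.\ on $(0,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Assumption~\ref{ass:2} implies that $\chi\in C^1(\RR)$, that $|\chi'(z)|\le C(1+|z|)$, and that $e^{-ta(z)}$ decays faster than any power. So $e^{t\chi}$ is integrable and belongs to the Sobolev space $W^{1,2}(\RR)$. Thus $X_t$ has a density $p_t$, and $\rho_t(x)=e^{\gamma x}p_t(x)$ satisfies
\[
\int e^{izx}\rho_t(x)\,dx=e^{t\chi(z)},\qquad\int(1+x^2)\rho_t(x)^2dx<\infty .
\]
Put $[\phi]_\pm^2=\int_{\pm x>0}|x||\phi(x)|^2dx$ and $\langle f,\phi\rangle=\int f(x)e^{-\gamma x}\phi(x)\,dx$. Under this pairing, $[\,\cdot\,]_\pm$ is the dual norm to that of $H^\pm$. Also $\EE f(X_t)=\langle f,\rho_t\rangle$, with absolute convergence for $f\in H^\pm$.

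\emph{Step 1: two area formulas.} Let $Q(s,t)=\int x\rho_s\rho_t\,dx$. The Fourier transform of $x\rho_t$ is $t(b'+ia')e^{t\chi}$. Attaching the factor $x$ to $\rho_t$ or to $\rho_s$ in Plancherel's formula gives
\[
\frac{Q(s,t)}t=\frac1{2\pi}\int(b'+ia')e^{t\chi+s\bar\chi}dz,\qquad
\frac{Q(s,t)}s=\frac1{2\pi}\int(b'-ia')e^{t\chi+s\bar\chi}dz .
\]
We add and subtract these identities, using that $a$ is even and $b$ is odd:
\[
Q(s,t)=\frac{st}{\pi(s+t)}\int_\RR b'e^{t\chi+s\bar\chi}dz
=\frac{2st}\pi\int_0^\infty a'e^{-(s+t)a}\,\frac{\sin((t-s)b)}{t-s}\,dz .
\]
The second expression extends to $s=t$ by continuity. Let $\phi=\sum c_i\rho_{t_i}$ be a finite real combination, and let $F(\zeta)=\sum c_it_ie^{t_i\zeta}$. Write $1/(s+t)=\int_0^\infty e^{-(s+t)v}dv$ and $2\sin((t-s)b)/(t-s)=\int_{-b}^be^{i(t-s)v}dv$. Then
\begin{align*}
[\phi]_+^2-[\phi]_-^2&=\frac1\pi\int_\RR b'(z)\int_0^\infty|F(\chi(z)-v)|^2\,dv\,dz\\
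&=\frac1\pi\int_0^\infty a'(z)\int_{-b(z)}^{b(z)}|F(-a(z)+iv)|^2\,dv\,dz .
\end{align*}

\emph{Step 2: existence.} Suppose that $b'\ge0$, or that $a'\ge0$ and $b\ge0$ on $[0,\infty)$. Step~1 gives $[\phi]_-\le[\phi]_+$. So $\phi|_{(0,\infty)}\mapsto\phi|_{(-\infty,0)}$ is a well-defined contraction on the span of the $\rho_t$. Extend it by continuity, and by zero on the orthogonal complement. Its adjoint is a linear contraction $h\mapsto g$ from $H^-$ to $H^+$ with $\langle g,\rho_t\rangle=\langle h,\rho_t\rangle$ for all $t>0$. This proves (a).

\emph{Step 3: necessity.} It remains to show that (b) implies (c) when $a$ is strictly increasing. Let $\Omega$ be the complement of $\{-a(z)+iv:z\ge0,\ |v|\le|b(z)|\}$. This set is open, connected and disjoint from $\chi(\RR)$. For $\zeta\in\Omega$, let $r_\zeta$ be the function with Fourier transform $R_\zeta=e^{\chi}/(\zeta-\chi)$. The map $\zeta\mapsto R_\zeta$ is holomorphic with values in $W^{1,2}(\RR)$. For large real $\zeta$ we have $r_\zeta=\int_0^\infty e^{-\zeta t}\rho_{1+t}\,dt$.

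If $g\in H^+$ is an image of $h\in H^-$, it follows that $\langle h,r_\zeta\rangle=\langle g,r_\zeta\rangle$ for large real $\zeta$, and hence on all of $\Omega$. So $|\langle h,r_\zeta\rangle|\le\|g\|\,[r_\zeta]_+$. By (b) and the uniform boundedness principle,
\begin{equation}\label{eq:ub}
[r_\zeta]_-\le C\,[r_\zeta]_+,\qquad\zeta\in\Omega .
\end{equation}

Suppose that $b(z_0)<0$ for some $z_0>0$. After a small change of $z_0$ we also have $a'(z_0)>0$. Put $\zeta_\varepsilon=\chi(z_0)-i\varepsilon\in\Omega$. For small $\varepsilon>0$ and all $z$,
\[
|\zeta_\varepsilon-\chi(z)|\ge c\,(\varepsilon+|z-z_0|)/(1+|z|).
\]
Near $z_0$, this follows from the two lower bounds $c|z-z_0|$ and $\varepsilon-C|z-z_0|$. Away from $z_0$, it holds because $\chi(z)\ne\chi(z_0)$ and $a(z)\to\infty$.

Consequently $\varepsilon R_{\zeta_\varepsilon}(z_0+\varepsilon u)$ and its $u$-derivative are bounded by $C/(1+|u|)$. By dominated convergence,
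\[
\varepsilon R_{\zeta_\varepsilon}(z_0+\varepsilon u)\longrightarrow\frac{e^{\chi(z_0)}}{-i-\chi'(z_0)u}\qquad\text{in }W^{1,2}(\RR).
\]
The left side is the Fourier transform of $e^{iz_0x/\varepsilon}r_{\zeta_\varepsilon}(x/\varepsilon)$, which also satisfies \eqref{eq:ub}. The limit has its pole at $u_0=-i/\chi'(z_0)$, and $\Im u_0=a'(z_0)/|\chi'(z_0)|^2>0$. So it is the Fourier transform of a nonzero multiple of $e^{-iu_0x}\bone_{\{x<0\}}$. This function violates \eqref{eq:ub}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nig}]
With $\gamma=-\beta$ we have $a(z)=\delta\sqrt{\alpha^2+z^2}+\text{const}$ and $b(z)=\mu z$. So Theorem~\ref{th:two} gives the weak symmetry when $\mu\ge0$.

Let $\mu<0$, let $g$ be an image of $h$, and put $f(x)=e^{\beta x}(h(x)-g(x))$. The density of $X_t$ is a positive multiple of $e^{\beta x}P_{\delta t}(x-\mu t)$ \cite{BNi}, where
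\[
P_y(x)=\frac{\alpha yK_1(\alpha r)}{\pi r},\qquad r=\sqrt{x^2+y^2},
\]
and $K_1$ is the modified Bessel function. This is the Poisson kernel of $\Delta-\alpha^2$ in the upper half plane. Locally uniformly in $(x,y)$, the function $P_y(x-\xi)$ is comparable to $(1+|\xi|)^{-3/2}e^{-\alpha|\xi|}$. By \eqref{eq:image}, $f$ is integrable against this weight. So $u(x,y)=\int P_y(x-\xi)f(\xi)\,d\xi$ is a real-analytic solution of $\Delta u=\alpha^2u$ for $y>0$, and $u(\cdot,y)\to f$ in $L^1_{\rm loc}$ as $y\downarrow0$.

By \eqref{eq:image} again, $u$ vanishes on the ray $\{(\mu t,\delta t):t>0\}$. This ray makes an angle $\vartheta<\pi/2$ with the negative half axis. Let $S$ be the reflection in the line containing the ray. It preserves the wedge of polar angles $(\pi-2\vartheta,\pi)$, which lies in the upper half plane. In this wedge, $u+u\circ S$ is an analytic solution with zero Cauchy data on the ray, so it vanishes. Letting $y\downarrow0$, we get $f(x)=-u(S(x,0))$ for a.e.\ $x<0$. The points $S(x,0)$ lie in the open upper half plane, so the right side is real-analytic in $x$. In particular, no nonzero $h\in C_c^\infty(-\infty,0)$ has an image.
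\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $g$ be an image of $h$, and put $f=h-g$. Then $f$ vanishes on some half line $(-\infty,-\ell)$. We have $j(x)\asymp(1+x)^{-3}$. Considering the event of exactly one jump, we see that the density of $X_1$ is at least a constant times $(1+|x|)^{-3}$ on $[-\ell,\infty)$. Hence $\int|f(x)|(1+|x|)^{-3}dx<\infty$, and $G(\lambda)=\int e^{-\lambda x}f(x)\,dx$ is holomorphic for $\Re\lambda>0$. We show that $G=0$.

Let $\omega(s)=s^2(1-s)$. The exponent of $X$ is
\[
\psi(\lambda)=\lambda^2-c\lambda+J(\lambda),\qquad J(\lambda)=\int_0^1\frac{\omega(s)\,ds}{s-\lambda}+\frac1{4-\lambda}-\int_0^\infty j(x)\,dx .
\]
It extends holomorphically to the complement of $[0,1]\cup\{4\}$. Since $\omega$ is Lipschitz and vanishes at $0$ and $1$, the function $J$ is bounded on $\{|\lambda-4|\ge1\}$. Moreover, $\psi$ has continuous boundary values $\psi_\pm$ on the two sides of $[0,1]$, with $\psi_+-\psi_-=2\pi i\omega$.

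For $q>0$, the resolvent density is $u_q(x)=\frac1{2\pi i}\int_{i\RR}e^{-\lambda x}(q-\psi(\lambda))^{-1}d\lambda$. The real part of $\psi$ is bounded above on $\{0\le\Re\lambda\le6,\ |\lambda-4|\ge1\}$. For large $q$ we may therefore move the contour to $\Re\lambda=6$, which gives
\[
u_q(x)=\int_0^1\frac{e^{-sx}\omega(s)\,ds}{(q-\psi_+(s))(q-\psi_-(s))}
-\frac1{2\pi i}\oint_{|\lambda-4|=1}\frac{e^{-\lambda x}d\lambda}{q-\psi(\lambda)}
+\frac1{2\pi i}\int_{\Re\lambda=6}\frac{e^{-\lambda x}d\lambda}{q-\psi(\lambda)} .
\]
On $[-\ell,\infty)$, each integral is $O((1+|x|)^{-3})$, even with absolute values inside. So Fubini's theorem applies, and for large real $q$,
\[
0=\int_0^\infty e^{-qt}\EE f(X_t)\,dt=A_1(q)-A_2(q)+A_3(q).
\]
Here $A_1,A_2,A_3$ are the three integrals above with $e^{-\lambda x}$ replaced by $G(\lambda)$.

There is a constant $M$, independent of $c$, such that $A_1,A_2,A_3$ are holomorphic outside the respective sets
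\[
D_1=\{|q|\le c+M\},\qquad D_2=\{|q+4c|\le c+M\},\qquad D_3=\{\Re q\le-6c+M\}.
\]
For $c>2M$ these sets are disjoint, and the complement of their union is connected. On that complement $A_2=A_1+A_3$, and the right side is holomorphic in a neighbourhood of $D_2$. So $A_2$ extends from the exterior of $D_2$ to an entire function. It tends to zero at infinity, and thus $A_2(q)=0$ for $q\notin D_2$.

The only singularity of $\psi$ in $\{|\lambda-4|\le1\}$ is the simple pole at $4$. For large $q$, the equation $\psi(\lambda)=q$ therefore has exactly one root $\lambda_q$ in this disc. The root is simple, $\lambda_q\ne4$, and $\lambda_q\to4$ as $q\to\infty$. By the residue theorem, $0=A_2(q)=-G(\lambda_q)/\psi'(\lambda_q)$. The zeros of $G$ accumulate at $4$, so $G=0$ and $f=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jd}]
The change of variable $x\mapsto\int_0^x\sqrt2/\sigma(y)\,dy$ reduces the problem to the case $\sigma^2\equiv2$, and it preserves the conditions on $\mu$, $\Pi$ and $h$. Then $\mathcal L=\partial_x^2+\mathcal V$, where
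\begin{equation}\label{eq:causal}
|\mathcal Vf(x)|\le M\sup_{y\le x}|f|_1(y),\qquad |f|_1:=|f|+|\partial_xf| .
\end{equation}
We construct a solution of $u_{ss}=\mathcal Lu$ on $\RR^2$ with $u(0,s)=0$ for all $s$, and with $u(x,0)=h(x)$ for $x\le0$. All functions $u$ below are continuous together with $u_x$.

\emph{Step 1: the half plane $x\le0$.} By \eqref{eq:causal}, $\mathcal Vu$ on this half plane depends only on the values of $u$ there. Let a tilde denote odd extension in $x$, and consider
\[
u(x,s)=\frac{\tilde h(x+s)+\tilde h(x-s)}2+\frac12\int_0^s\int_{x-s+\tau}^{x+s-\tau}\widetilde{\mathcal Vu}(y,\tau)\,dy\,d\tau .
\]
In the norm $\sup e^{-\theta|s|}|u|_1$, the integral operator has norm at most $M(\theta^{-1}+\theta^{-2})$. For large $\theta$ there is therefore a solution. It satisfies $u(0,s)=0$ and $u(x,0)=h(x)$.

\emph{Step 2: the half plane $x\ge0$.} Now let $x$ play the role of time, and consider
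\[
u(x,s)=\frac12\int_{s-x}^{s+x}u_x(0,\tau)\,d\tau-\frac12\int_0^x\int_{s-x+y}^{s+x-y}\mathcal Vu(y,\tau)\,d\tau\,dy .
\]
Here $\mathcal Vu$ uses the values from Step~1 on $x\le0$. We work with functions whose values of $u$ and $u_x$ at $x=0$ agree with Step~1, in the norm $\sup e^{-\theta|s|-\theta'x}|u|_1$. The right side preserves this class. By \eqref{eq:causal} and $|\tau|\le|s|+x-y$, its Lipschitz constant is at most $M((\theta'-\theta)^{-1}+(\theta'-\theta)^{-2})$. For large $\theta'$ there is again a solution.

By d'Alembert's formula, $u_{ss}-u_{xx}=\mathcal Vu$ in the sense of distributions in each half plane. Since $u$ and $u_x$ are continuous across $x=0$, the equation holds on $\RR^2$. Also $|u|_1\le Ce^{\theta|s|+\theta'x^+}$.

\emph{Step 3: return to the backward equation.} For $t>0$ put
\[
v(x,t)=(4\pi t)^{-1/2}\int_\RR e^{-s^2/(4t)}u(x,s)\,ds,\qquad v(x,0)=u(x,0).
\]
Then $v$ is continuous, $v(0,t)=0$, and $|v|\le Ce^{\theta'x^+}$ for $t$ in bounded sets. Moreover, $v_{xx}=v_t-\mathcal Vv$ for $t>0$. The right side is continuous by Assumption~\ref{ass:3}, so $v$ is a classical solution. By It\^o's formula, $v(X_r,t-r)$ is a local martingale on $[0,t)$.

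All jumps are negative, so $X_r\le r\sup|\mu|+\sqrt2B_r$ for a Brownian motion $B$. The local martingale is thus dominated by an integrable random variable. Letting $r\uparrow t$ and using $X_{t-}=X_t$ a.s., we get $\EE u(X_t,0)=v(0,t)=0$. Hence $g(x)=-u(x,0)\bone_{\{x\ge0\}}$ is the required image.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BNi} O. E. Barndorff-Nielsen. Processes of normal inverse Gaussian type. \emph{Finance Stoch.} 2 (1998), 41--68.
\bibitem{BN} E. Bayraktar and S. Nadtochiy. Weak reflection principle for L\'evy processes. \emph{Ann. Appl. Probab.} 25 (2015), 3251--3294.
\bibitem{Bob} A. Bobrowski. Lord Kelvin's method of images in semigroup theory. \emph{Semigroup Forum} 81 (2010).
\bibitem{CC} P. Carr and A. Chou. Breaking barriers. \emph{Risk} 10 (1997).
\bibitem{CL} P. Carr and R. Lee. Put-call symmetry: extensions and applications. \emph{Math. Finance} 19 (2009), 523--560.
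\bibitem{CN} P. Carr and S. Nadtochiy. Static hedging under time-homogeneous diffusions. \emph{SIAM J. Financial Math.} 2 (2011), 794--838.
\bibitem{CM} L. Chaumont and J. Ma{\l}ecki. Short proofs in extrema of spectrally one sided L\'evy processes. arXiv:1804.06371 (2018).
\bibitem{DLG} T. Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).
\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}, 2nd ed. Wiley, 1971.
\bibitem{Fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou. Sharp small-deviation inequalities for sums of independent nonnegative random variables. arXiv:2607.23980 (2026).
\bibitem{KKR} A. Kuznetsov, A. E. Kyprianou and V. Rivero. The theory of scale functions for spectrally negative L\'evy processes. In \emph{L\'evy Matters II}, Springer, 2012; arXiv:1104.1280.
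\bibitem{Kyp} A. E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.
\bibitem{MPP} Z. Michna, Z. Palmowski and M. Pistorius. The distribution of the supremum for spectrally asymmetric L\'evy processes. \emph{Electron. Commun. Probab.} 20 (2015).
\bibitem{NW} Z. Nie and J. Wei. On Feige's conjecture. arXiv:2607.24528 (2026).
\bibitem{Pom} Ch. Pommerenke. \emph{Univalent Functions}. Vandenhoeck \& Ruprecht, 1975.
\bibitem{RS} T. Rheinl\"ander and M. Schmutz. Quasi self-dual exponential L\'evy processes. arXiv:1201.5132 (2012).
\bibitem{Zol} V. M. Zolotarev. \emph{One-Dimensional Stable Distributions}. Amer. Math. Soc., 1986.
\end{thebibliography}

\end{document}
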